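# Removing the hyperfine limit on state-selective EIT protection of neutral atom qubits

Claude

*Autonomous unpublished manuscript*

**Abstract.** State-selective electromagnetically induced transparency (EIT) allows some atoms in an array to be measured while the others stay in their clock states. In existing schemes the protection saturates at high intensity. We prove that this is unavoidable whenever a selection rule exempts the detected state from EIT. We then give two Cs schemes that avoid it by dressing the detected state with a long-lived $5D$ level. Spectator absorption at the imaging frequency falls inversely with intensity, for every polarization. The ratio of spectator to target scattering approaches $8\times10^{-8}$, a hundredfold improvement and within a factor of 8 of a general lower bound. With inelastic fluorescence included, the rescattering factor reaches $3.4\times10^{-6}$. The previously reported value is $8\times10^{-5}$, and the best earlier scheme gives $1.3\times10^{-5}$ when evaluated in our way. All results are analytic and assume a weak probe.

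## I. Introduction

Quantum error correction requires reading some qubits without disturbing their neighbors. In an atom array those neighbors, the spectators, can absorb both the imaging light and the fluorescence of the measured atoms, the targets.

Several remedies have been demonstrated. Targets can belong to a second species [1], or be moved to a separate zone while the stored atoms are shielded by a light shift [2,3]. Focused beams can shift individual spectators out of resonance [4,5]. Spectators can also be shelved in one hyperfine level, which has been done in Cs with a process fidelity of 97.0(5)% [6]. These methods can suppress absorption very strongly. However, each needs a second species, atom transport, spatially patterned light or operations on the spectators. EIT with an intensity node at the target [7] also needs patterned light.

Giraldo, Kumar, Wu, Du and Weiss [8] proposed a method that needs none of these once the targets are selected. It therefore suits arbitrary subsets of a 3D array. Targets are transferred to a stretched state, and a uniform EIT beam protects the other states. Their simulations showed that hyperfine structure makes the suppression saturate near $8\times10^{-5}$. At an error of $10^{-4}$ per measurement they estimated a limit of about 125 atoms in 3D, and they found that spectators must be kept out of the imaging beam. We know of no later improvement in this setting.

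Here we remove the saturation, using three known ingredients. A light shift can put one state on a bright resonance while another sits on a dark resonance. This is the basis of EIT cooling [9], and McDonnell, Stacey and Steane analyzed it for state discrimination in three-level systems [10]. Scott *et al.* used the large ratio of hyperfine splitting to linewidth in Cs $5D_{5/2}$ to suppress depumping, and proposed coupling that level to $6P_{3/2}$ [11]. Strong light can also decouple the electron from the nucleus [12]. Our contributions are the multilevel schemes, the bounds, and the treatment of the whole fluorescence spectrum.

Section II defines the figures of merit. Section III explains the saturation and how to avoid it, and Section IV sets up the calculation. Sections V and VI treat a cycling and an open transition. Section VII discusses imperfections.

## II. Overview

We keep the measurement sequence of Ref. [8] and change only the light used during imaging. Spectators stay in the $6S_{1/2}$ states $|F,m_F\rangle=|3,0\rangle$ and $|4,0\rangle$. One qubit state of each target is mapped to the imaged sublevel, and the other is parked in the other ground hyperfine level. Every photon scattered by a spectator counts as an error.

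Let $r_q$ be the spectator cross section for monochromatic light of polarization $q$, in units of $3\lambda^2/2\pi$. Let $r_T$ be the target cross section for the imaging light. Direct illumination is characterized by

$$C=r/r_T .\tag{1}$$

Rescattering is characterized by the mean cross section $R$ for a photon emitted by the target, in units of $\lambda_2^2/2\pi$ with $\lambda_2=852$ nm:

$$R=3\sum_c p_c\,(\lambda_c/\lambda_2)^2\sum_q \Pi_{cq}\,\bar r_q .\tag{2}$$

Here $p_c$ is the probability of emission channel $c$, and $\bar r_q$ is averaged over that channel's spectrum. The factor $\Pi_{cq}$ is the average of $\frac32|\mathbf e_q^*\cdot(1-\mathbf{nn})\cdot\mathbf e_c|^2$ over directions $\mathbf n$. For $q=(\sigma^+,\pi,\sigma^-)$ it equals $(0.7,0.1,0.2)$ for a $\sigma^+$ dipole and $(0.1,0.8,0.1)$ for a $\pi$ dipole.

With this definition $R$ enters the shell model of Ref. [8] directly. For $N=100$ scattered photons, spacing $L=5\ \mu$m and $n$ shells in 3D, the total error is

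$$\mathcal E=\frac{\lambda_2^2}{2\pi L^2}\,R\,N\,n=0.46\,R\,n .\tag{3}$$

Table I collects the results. We have re-evaluated the three schemes of Ref. [8] using Eq. (2). Their Scheme 2 performs better by this measure than they estimated, and we use that better value as the benchmark.

**Table I.** Protection of the worse-protected qubit state, in the strong-field limits defined below. The last column is $(2n)^3$ at $\mathcal E=10^{-4}$. The parameter $t$ is proportional to the protection intensity.

| Scheme | Cycling | $C$ | $R$ | Atoms in 3D |
|---|---|---|---|---|
| 1 of [8] | yes | $3.7\times10^{-5}$ | $1.0\times10^{-4}$ | 80 |
| 2 of [8] | no | $1.5\times10^{-5}$ | $1.3\times10^{-5}$ | $4\times10^4$ |
| 3 of [8] | no | $7.6\times10^{-6}$ | $1.3\times10^{-5}$ | $4\times10^4$ |
| A, $t=1.5$ | yes | $2.3\times10^{-6}$ | $1.2\times10^{-5}$ | $4\times10^4$ |
| A, $t=8$ | yes | $5.0\times10^{-7}$ | $2.7\times10^{-5}$ | $4\times10^3$ |
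| B, $t=1.5$ | no | $2.0\times10^{-6}$ | $3.4\times10^{-6}$ | $2\times10^6$ |
| B, $t=8$ | no | $4.6\times10^{-7}$ | $1.3\times10^{-5}$ | $4\times10^4$ |

## III. State-selective EIT protection

We label excited states by $|m_J;m_I\rangle$. The target fluoresces from the $6P_J$ state $|e\rangle=|J;\frac72\rangle$.

Lasers act only on the electron. If the protection light does not couple to $|e\rangle$, it therefore couples to none of the states $|k\rangle=|J;m_I\rangle$. Spectators can be excited to such states, and only a hyperfine detuning protects them. This is the origin of the saturation. Appendix A proves that every scheme of this kind has

$$C\ge2.7\times10^{-5}\ \ (\mathrm{D2}),\qquad C\ge3.7\times10^{-6}\ \ (\mathrm{D1}),\tag{4}$$

whatever the intensities and detunings.

To do better, we use two $\sigma^+$ beams. A strong *pinning beam* couples every $6P_J$ sublevel with $m_J<J$ to an auxiliary level, which removes those sublevels from the response. A weaker *protection beam* couples $m_J=J$ to the stretched electronic state of $5D_{J+1}$, with Rabi frequency $2g$.

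The target is then coupled only to the $5D$ hyperfine level of largest $F''$. A spectator has a different nuclear spin projection and is coupled to every $F''$ compatible with its $m_F$, with weights $w_{F''}$. We tune to two-photon resonance with $F''=3$, which has weight $w\equiv w_3$. The spectator becomes dark, while the target has a two-photon detuning $\Delta$ equal to a hyperfine interval.

The dark resonance does not depend on the one-photon detuning. We can therefore set that detuning to $g^2/\Delta$, which puts the target on its light-shifted resonance.

Let $\Gamma$ and $\gamma$ be the $6P$ and $5D$ widths, and define

$$t=g^2/\Delta^2,\qquad f=t\,\gamma/\Gamma .\tag{5}$$

For strong pinning, Section IV gives

$$r_T=\frac{\beta_T}{1+f},\qquad r\le r_{\rm el}\equiv\frac{\beta\gamma\Gamma}{4wg^2},\tag{6}$$

where $\beta_T$ and $\beta$ are the line strengths to $|e\rangle$ and $|k\rangle$. Hence

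$$C\le\frac{\beta}{\beta_T}\,\frac{\gamma^2}{4w\Delta^2}\left(1+\frac1f\right).\tag{7}$$

The $6P$ hyperfine structure has dropped out. The remaining ratio $(\gamma/\Delta)^2$, familiar from three-level systems [10], cannot be removed by adding levels or beams. Appendix A shows that at zero magnetic field any stationary dressing of the excited states obeys

$$C\ge\frac1{2(1+2\kappa)^2}.\tag{8}$$

Here $\kappa$ is the largest ratio of hyperfine spread to linewidth among the levels used. For the $6P$, $7S$ and $5D$ levels, $\kappa=3.6\times10^3$ and the bound is $9.6\times10^{-9}$.

## IV. Methodology

We keep all hyperfine and Zeeman sublevels of the driven levels. We use the rotating-wave approximation at zero magnetic field and work to first order in the imaging intensity. Each upper level is driven by one laser, so the excited-state Hamiltonian $H$ is time independent in a rotating frame. The hyperfine interaction is $A\,\mathbf I\cdot\mathbf J$; the quadrupole constants are below 1 MHz and are neglected. We use these data [13–16], in MHz:

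| | $6P_{1/2}$ | $6P_{3/2}$ | $5D_{3/2}$ | $5D_{5/2}$ | $7S_{1/2}$ |
|---|---|---|---|---|---|
| $A$ | 291.92 | 50.29 | 48.78 | −21.24 | 545.8 |
| Width | 4.56 | 5.22 | 0.175 | 0.1176 | 3.3 |

Weak light couples a ground state to a vector $|b\rangle$ in $6P$, normalized so that $\langle b|b\rangle=1$ on a cycling transition. Let $E$ be the energy of the ground state plus one photon, let $M=E-H$, and let $\hat\Gamma$ be the diagonal operator of widths. The steady excited amplitude is proportional to $G|b\rangle$, with $G=(M+i\hat\Gamma/2)^{-1}$. Its decay rate gives

$$r=\frac\Gamma4\langle b|G^\dagger\hat\Gamma G|b\rangle=\frac\Gamma4\langle b|Q^{-1}|b\rangle,\qquad Q=M\hat\Gamma^{-1}M+\frac{\hat\Gamma}4 .\tag{9}$$

Two inequalities follow:

$$r\ge\frac\Gamma4\frac{|\langle\chi|b\rangle|^2}{\langle\chi|Q|\chi\rangle}\quad\text{for any }\chi\neq0,\tag{10}$$

$$r\le\frac\Gamma4\langle\phi|\hat\Gamma|\phi\rangle\quad\text{if }M|\phi\rangle=|b\rangle .\tag{11}$$

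The first is the Cauchy–Schwarz inequality. For the second, put $\xi=Q^{-1}b$ and $\mathcal A=\langle\xi|Q|\xi\rangle=4r/\Gamma$. Then

$$\mathcal A=\langle\xi|M|\phi\rangle\le\|\hat\Gamma^{-1/2}M\xi\|\,\|\hat\Gamma^{1/2}\phi\|\le\sqrt{\mathcal A}\,\|\hat\Gamma^{1/2}\phi\| .$$

To take the strong-pinning limit, write $G^{-1}=G_0^{-1}-hX$, where $hX$ is the pinning coupling. On the complement of $\ker X$, this block has an inverse of order $1/h$. Block inversion shows that $G$ tends to the inverse of $G_0^{-1}$ restricted to $\ker X$. That inverse exists because $\hat\Gamma>0$.

In this limit each polarization reaches at most one $6P$ state $|k\rangle$, which lies $a=AJ(\frac72-m_I)$ below $|e\rangle$. Let $x$ be the two-photon detuning from the target's $5D$ state. With the tuning of Section III, the diagonal elements of $G$ on $|e\rangle$ and $|k\rangle$ are

$$G_T(x)=\Big[x-(1-t)\Delta+\tfrac{i\Gamma}2-\frac{g^2}{x+i\gamma/2}\Big]^{-1},\tag{12}$$

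$$G_S(x)=\Big[x-(1-t)\Delta+a+\tfrac{i\Gamma}2-\sum_{F''}\frac{g^2w_{F''}}{x-E_{F''}+i\gamma/2}\Big]^{-1}.\tag{13}$$

The cross section is $r(x)=-\frac12\beta\Gamma\,\mathrm{Im}\,G_S(x)$, and likewise for the target. The $w_{F''}$ are squared Clebsch–Gordan coefficients, listed in Table II.

The imaging light has $x=\Delta=E_3$. There $\mathrm{Im}\,G_S^{-1}\ge2wg^2/\gamma$. Also $G_T^{-1}=i\Gamma(1+f)/2$, up to relative corrections of order $\gamma/\Delta$. This proves Eq. (6). The resonant term dominates Eq. (13), so the bound is essentially an equality for the parameters we use.

**Table II.** Absorption channels for strong pinning. Lists run from the largest $F''$ down to 2.

| Channel | $(m_J;m_I)$ of $k$ | $\beta$ | $a$ (MHz) | $E_{F''}/\Delta$ | $w_{F''}$ |
|---|---|---|---|---|---|
| A, $\sigma^+$ | $(\frac32;-\frac12)$ | $\frac12$ | 301.7 | $0,\frac25,\frac{11}{15},1,\frac65$ | $\frac7{99},\frac5{18},\frac{30}{77},\frac29,\frac5{126}$ |
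| B, $\sigma^+$ | $(\frac12;\frac12)$ | $\frac13$ | 437.9 | $0,\frac59,1,\frac43$ | $\frac7{24},\frac{27}{56},\frac5{24},\frac1{56}$ |
| B, $\pi$ | $(\frac12;-\frac12)$ | $\frac16$ | 583.8 | $0,\frac59,1,\frac43$ | $\frac16,\frac37,\frac13,\frac1{14}$ |

Dressing the target has a cost. Its coherent $5D$ population is $t$ times its $6P$ population, so a fraction $f/(1+f)$ of excitations decay spontaneously from $5D$. The next photon is emitted by free decay and can miss the dark resonance. Appendix B gives the mean cross section $r_{\rm in}$ for these inelastic photons.

In $R$ we omit absorption of photons that are detuned by the 9.19 GHz ground splitting. It contributes of order $10^{-7}$, provided that no dressed line is shifted into resonance with them. In particular, $t\approx27$ must be avoided in Scheme A and $t\approx21$ in Scheme B.

## V. EIT protection Scheme A

Scheme A images $|4,4\rangle$ with $\sigma^+$ light on the D2 line, so $\beta_T=1$. The pinning beam drives $6P_{3/2}\to5D_{3/2}$ at 3.61 μm. The protection beam drives $6P_{3/2}\to5D_{5/2}$ at 3.49 μm, and $\Delta=15|A|=318.6$ MHz. The stretched $5D_{5/2}$ state decays to $|e\rangle$, which decays to $|4,4\rangle$, so the dressed transition is still closed.

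Light of $\pi$ or $\sigma^-$ polarization cannot reach $m_J=\frac32$, so pinning removes its absorption. For $\sigma^+$ light, Eqs. (6) and (7) give

$$r\le\frac{9\gamma\Gamma}{16g^2},\qquad C\le7.7\times10^{-8}\left(1+\frac{44.4}t\right).\tag{14}$$

The limiting value of $C$ is eight times the bound in Eq. (8). Equation (2) becomes

$$R=2.1\,\frac{r_{\rm el}+f\,r_{\rm in}}{1+f}.\tag{15}$$

The values in Appendix B give $R=1.24\times10^{-5}$ at $t=1.5$, eight times below the cycling scheme of Ref. [8]. At $t=8$ they give $R=2.66\times10^{-5}$. With a reduced matrix element of $9.66\,ea_0$ [17], these two settings need protection intensities of 32 and 170 W/cm².

The second setting allows the imaging beam to cover the whole array. Suppose a fraction $\varphi$ of the atoms are bright, and add intensities as in the shell model. The error on a central spectator per imaging pulse is then

$$\epsilon=NC+\varphi\,\mathcal E .\tag{16}$$

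For $\varphi=\frac12$ and about 4000 atoms ($n=8$), this gives $\epsilon=1.0\times10^{-4}$. In Scheme 1 of Ref. [8], the first term alone is $3.7\times10^{-3}$.

The other qubit state is better protected. Evaluating Eq. (13) at 9.19 GHz from the dark resonance gives $C=1.0\times10^{-7}$. Its light shift produces a known qubit phase of about 0.01 rad, which should be compensated.

## VI. EIT protection Scheme B

Scheme B images $|3,3\rangle$ with $\sigma^+$ light on the D1 line, so $\beta_T=\frac7{12}$. The pinning beam is the $6P_{1/2}\to7S_{1/2}$ beam of Scheme 2 of Ref. [8]. It has Rabi frequency $2h$ and is at two-photon resonance with the $F=4$ level of $7S_{1/2}$. The protection beam drives $6P_{1/2}\to5D_{3/2}$ at 3.01 μm, and $\Delta=-9A=-439.0$ MHz.

### A. Exact dark states

In this scheme the protection can be bounded at any finite intensity. Light of polarization $q=0,\pm1$ couples a clock state to $|b\rangle=b_k|k\rangle+b_l|l\rangle$, where $|k\rangle=|\frac12;q-\frac12\rangle$ and $|l\rangle=|-\frac12;q+\frac12\rangle$.

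Let $|D\rangle$ and $|S\rangle$ be the resonant $5D_{3/2}$ and $7S_{1/2}$ states with $m_F=q+1$. Both have zero two-photon detuning, so $M$ maps them entirely into $6P_{1/2}$:

$$M|D\rangle=-g\sqrt w\,\big(|k\rangle-u|l\rangle\big),\qquad M|S\rangle=-hs|l\rangle .\tag{17}$$

The Clebsch–Gordan coefficients give $u=(2+q)/\sqrt{16-q^2}$ and $s^2=(5+q)/8$. It follows that

$$|\phi\rangle=-\frac{b_k}{g\sqrt w}|D\rangle-\frac{b_l+ub_k}{hs}|S\rangle\tag{18}$$

solves $M\phi=b$ exactly. It has no $6P$ component, so the $6P$ hyperfine structure plays no role.

For $q=+1,0,-1$, the pairs $(b_k^2,b_l^2)$ are $(\frac13,0)$, $(\frac16,\frac16)$ and $(0,\frac13)$. The squared $|D\rangle$ coefficients are then $\frac85,\frac12,0$ in units of $1/g^2$. The squared $|S\rangle$ coefficients are at most $\frac4{15},\frac35,\frac23$ in units of $1/h^2$. Different $q$ excite uncoupled blocks, so Eq. (11) gives, for every polarization,

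$$r\le\frac{2\gamma\Gamma}{5g^2}+\frac{\gamma_{7S}\Gamma}{6h^2}\approx\frac{8.3\times10^{-5}}{I_g}+\frac{1.4\times10^{-3}}{I_h}.\tag{19}$$

The protection and pinning intensities $I_g$ and $I_h$ are in W/cm². We have used reduced matrix elements of $7.06\,ea_0$ and $4.25\,ea_0$ [17].

Equation (19) has no floor. At $I_g=400$ (that is, $t=8$) and $I_h=2\times10^4$, it gives $r\le2.8\times10^{-7}$, whereas Scheme 2 saturates at $9.0\times10^{-6}$. For strong pinning, Eq. (7) gives $C\le1.1\times10^{-7}(1+26.1/t)$.

### B. Rescattering on an open transition

The state $|e\rangle$ emits a $\sigma^+$ photon and ends in $|3,3\rangle$ or $|4,3\rangle$ with probabilities $\frac7{12}$ and $\frac1{12}$. It emits a $\pi$ photon and ends in $|4,4\rangle$ with probability $\frac13$. A coherently scattered photon that leaves the target in level $F$ is on the dark resonance of a spectator in $|F,0\rangle$. Both qubit states are therefore protected. Their channel averages are

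$$\langle r\rangle_3=\tfrac7{12}(0.7r_\sigma+0.1r_\pi),$$

$$\langle r\rangle_4=\tfrac1{12}(0.7r_\sigma+0.1r_\pi)+\tfrac13(0.1r_\sigma+0.8r_\pi).\tag{20}$$

A fraction $\eta\approx0.105$ of $5D_{3/2}$ decays go to $6P_{3/2}$ [17] and produce D2 photons. To protect against these we add a third uniform $\sigma^+$ beam, far detuned from the 3.49 μm line. It shifts the four $m_J$ sublevels of $6P_{3/2}$ in the ratio $10:6:3:1$. We take the limit in which these shifts dominate the hyperfine interaction and the $5D_{5/2}$ admixture is negligible. Appendix C gives the resulting mean cross sections, $\rho_3=3.78\times10^{-5}$ and $\rho_4=1.43\times10^{-4}$.

Allowing for repeated $5D$ decays raises $\eta$ to $\eta'\approx0.108$ (Appendix B). Altogether,

$$R_F=\frac3{1+f}\Big[1.102\,\big\langle r_{\rm el}+f(1-\eta')\,r_{\rm in}\big\rangle_F+f\eta'\rho_F\Big],\tag{21}$$

where 1.102 is the squared ratio of the D1 and D2 wavelengths. At $t=1.5$,

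$$R_3=2.9\times10^{-6},\qquad R_4=3.4\times10^{-6}.\tag{22}$$

Both values lie below $4.8\times10^{-6}$, which is a lower bound for resonant imaging in any scheme that leaves $|e\rangle$ uncoupled (Appendix A). At $t=8$ they become $7.4\times10^{-6}$ and $1.3\times10^{-5}$.

Every decay path ends in $|3,3\rangle$, $|4,3\rangle$ or $|4,4\rangle$. The stimulated repumping and sideband cooling sequence of Ref. [8] therefore applies unchanged. As in any open scheme, the direct error $NC$ must be divided by the mean population of the imaged sublevel during illumination. Scheme B is thus preferable when rescattering dominates, and Scheme A when the whole array is illuminated.

## VII. Experimental imperfections

The statements in this section are estimates.

*Intensity.* The dark resonance does not move with intensity, and the ratios $r_{\rm el}$ and $f$ change only in proportion to it. The target resonance is more sensitive. It moves by a half width for a fractional change $\Gamma(1+f)/(2t|\Delta|)$, which is about 0.5% at $t=1.5$ and 0.1% at $t=8$. This requirement on mid-infrared light is the main practical cost of the schemes. The largest array sizes in Table I should be read as figures of merit, since available laser power would limit them first.

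*Frequency and magnetic field.* The transparency window is tens of MHz wide, so a bias field of order 1 G is harmless. Two-photon laser dephasing acts like an increase in $\gamma$ and should be well below 100 kHz.

*Finite fields.* Equation (19) holds at finite intensity, but Table I uses strong-field limits. In Scheme B, second-order perturbation theory suggests that $r_{\rm in}$ changes by about 10% at $I_h=10^4$ W/cm², with the change falling as $1/I_h$. In Scheme A, a pinning intensity of $3\times10^4$ W/cm² shifts $5D_{5/2}$ by up to about 50 MHz through off-resonant coupling. This changes $\Delta$ and $w$ and requires retuning.

*Polarization.* A fraction of power in the wrong polarization opens the target's loop with a proportional probability per photon. We have not calculated the coefficient.

## VIII. Conclusion

State-selective EIT saturates when the detected state is exempted by a selection rule. Distinguishing that state by the hyperfine structure of a long-lived level removes the saturation at the imaging frequency. All protection light remains uniform, and the spectators never leave the clock basis.

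For direct illumination the gain over the best earlier scheme is about 15 at a protection intensity of a few hundred W/cm², and about 100 in the limit. No stationary dressing with these levels can improve on that limit by more than a further factor of 8. For rescattering the like-for-like gain is 8 on a cycling transition and 3.7 overall, which corresponds to 50 times more atoms in 3D.

Total rescattering does not vanish at high intensity, because inelastic fluorescence eventually dominates it. We have not shown that our value of $R$ is optimal.

## Appendix A: Lower bounds

**Uncoupled target.** Suppose that no dressing laser couples to $|e\rangle$, and that the imaging light drives the target only to $|e\rangle$, with detuning $\delta$. Then no laser couples to $|k\rangle=|J;m_I\rangle$ either. Thus $M|k\rangle$ lies in $6P$, and

$$\|Mk\|^2=(\delta+a)^2+v^2,\qquad v^2=\tfrac12A^2J\left[\tfrac{63}4-m_I(m_I+1)\right].$$

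Taking $\chi=k$ in Eq. (10) gives

$$r\ge\frac{\beta\,\Gamma^2}{\Gamma^2+4(\delta+a)^2+4v^2}.\tag{A1}$$

The target has $r_T=\beta_T\Gamma^2/(\Gamma^2+4\delta^2)$. With $\Lambda^2=a^2+v^2$, the triangle inequality gives

$$C\ge\frac{\beta/\beta_T}{(1+2\Lambda/\Gamma)^2}.\tag{A2}$$

On D2, $(\beta/\beta_T,\Lambda^2/A^2)=(\frac12,48)$. On D1 the pair is $(\frac47,6)$ when imaging $|3,3\rangle$, $(4,6)$ for $|4,3\rangle$, and $(\frac12,8)$ for $|4,4\rangle$. This proves Eq. (4).

At $\delta=0$ on D1, Eq. (A1) gives $r_\sigma\ge3.38\times10^{-6}$ and $r_\pi\ge1.27\times10^{-6}$. Equations (2) and (20) then give $R_3\ge4.8\times10^{-6}$. The corresponding D2 bound is more than ten times larger.

**Saturation values.** The strong-field limit of the schemes in Ref. [8] is Eq. (13) with $g=0$ and resonant imaging, so $r\simeq\beta\Gamma^2/4a^2$. Schemes 2 and 3 have $r_\sigma=9.04\times10^{-6}$ and $r_\pi=2.54\times10^{-6}$. Scheme 1 leaves $m_J=\pm\frac32$ uncoupled and has $r=3.74\times10^{-5}$ for both circular polarizations. These values give the first three rows of Table I.

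As a check, normalize the Scheme 1 value to the unprotected line strength $\frac13$. Count only the events that leave $|4,0\rangle$, which are a fraction $\frac12$ with protection and $\frac23$ without it. The result is $8.4\times10^{-5}$, consistent with the simulated plateau in Ref. [8].

**Arbitrary dressing.** Write the target ground state as $|{\uparrow}\rangle|\alpha\rangle+|{\downarrow}\rangle|\alpha'\rangle$, where $\alpha$ and $\alpha'$ are nuclear vectors. The clock state of the same energy is $(|{\uparrow};-\frac12\rangle\pm|{\downarrow};\frac12\rangle)/\sqrt2$. Define the nuclear operator

$$T^\dagger=|\alpha\rangle\langle-\tfrac12|\pm|\alpha'\rangle\langle\tfrac12| .$$

It has norm at most 1 and commutes with $\hat\Gamma$ and with all light couplings. Hence $T^\dagger b_S=b_T/\sqrt2$, where $S$ and $T$ label spectator and target. On a level whose hyperfine energies span an interval $W$, we have $\|[H,T]\|\le W$. Therefore $\|\hat\Gamma^{-1}[H,T]\|\le\kappa$.

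Factor $Q=Y^\dagger Y$ with $Y=\hat\Gamma^{-1/2}(M-i\hat\Gamma/2)$. Put $\xi=Q^{-1}b_T$ and $\mathcal A=4r_T/\Gamma$. Then $\|Y\xi\|^2=\mathcal A$ and $\|\hat\Gamma^{1/2}\xi\|^2\le4\mathcal A$, so

$$\|YT\xi\|\le\|TY\xi\|+\|\hat\Gamma^{-1}[H,T]\,\hat\Gamma^{1/2}\xi\|\le(1+2\kappa)\sqrt{\mathcal A}.$$

Also $\langle T\xi|b_S\rangle=\mathcal A/\sqrt2$. Taking $\chi=T\xi$ in Eq. (10) proves Eq. (8).

## Appendix B: Inelastic fluorescence

After a $5D$ decay into $|e\rangle$, the target evolves freely under the dressed Hamiltonian. It emits a photon to the ground state with some probability $Z$, and otherwise decays from $5D$ again. The normalized photon spectrum and the mean cross section are

$$S(x)=\frac{\Gamma}{2\pi Z}|G_T(x)|^2,\qquad r_{\rm in}=\int S(x)\,r(x)\,dx .\tag{B1}$$

Equation (9) implies $r\le\langle b|b\rangle$, so the strong-pinning limit can be taken inside the integral. In Scheme B, summing over repeated decays gives $\eta'=\eta/[\eta+(1-\eta)Z]$.

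The emission and absorption lines are well resolved, and we evaluate Eq. (B1) to leading order in their widths. A superscript 0 denotes zero widths. The function $G_T^0$ has poles at $x_1=\Delta$ and $x_2=-t\Delta$, with residues $1/(1+t)$ and $t/(1+t)$. With $\mu=\gamma/\Gamma$, the areas of the two emission lines are

$$z_1=\frac1{(1+t)(1+\mu t)},\qquad z_2=\frac{t}{(1+t)(1+\mu/t)},\qquad Z=z_1+z_2 .$$

Let $G_S^0$ have poles $\omega_m$ with residues $c_m$. Each emission line samples the wings of the absorption spectrum, and each absorption line samples the wings of the emission spectrum:

$$Z\,r_{\rm in}=z_1r(x_1)+z_2r(x_2)+\frac{\beta\Gamma^2}4\sum_m c_m\,G_T^0(\omega_m)^2 .\tag{B2}$$

The residues of $G_S^0(G_T^0)^2$ sum to zero. The last sum is therefore minus the sum of the residues at $x_1$ and $x_2$. Define

$$s_j=\sum_{F''}\frac{w_{F''}}{(t+E_{F''}/\Delta)^j},\qquad y=\frac1{a/\Delta-1+ts_1}.$$

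At $x_1$, the function $G_S^0$ vanishes and has slope $-1/(wg^2)$. At $x_2$ it equals $y/\Delta$ and has slope $-y^2(1+ts_2)/\Delta^2$. Substituting gives $r_{\rm in}=K\beta\Gamma^2/4\Delta^2$, where

$$ZK=\frac{z_1\mu}{wt}+z_2y^2(1+\mu ts_2)+\frac1{(1+t)^2}\left[\frac1{wt}+t^2y^2(1+ts_2)+\frac{2ty}{1+t}\right].\tag{B3}$$

The values used in the text follow from Table II:

| Channel | $t$ | $s_1$ | $s_2$ | $y$ | $K$ | $r_{\rm el}$ | $r_{\rm in}$ |
|---|---|---|---|---|---|---|---|
| A, $\sigma^+$ | 1.5 | 0.4714 | 0.2275 | 1.529 | 3.40 | $2.27\times10^{-6}$ | $1.14\times10^{-4}$ |
| A, $\sigma^+$ | 8 | 0.1155 | 0.0134 | 1.148 | 2.40 | $4.25\times10^{-7}$ | $8.06\times10^{-5}$ |
| B, $\sigma^+$ | 1.5 | 0.5186 | 0.2793 | −0.820 | 1.19 | $1.10\times10^{-6}$ | $1.07\times10^{-5}$ |
| B, $\pi$ | 1.5 | 0.4781 | 0.2377 | −0.620 | 0.670 | $3.45\times10^{-7}$ | $3.01\times10^{-6}$ |
| B, $\sigma^+$ | 8 | 0.1179 | 0.0139 | −0.948 | 1.63 | $2.07\times10^{-7}$ | $1.46\times10^{-5}$ |
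| B, $\pi$ | 8 | 0.1156 | 0.0134 | −0.712 | 0.911 | $6.47\times10^{-8}$ | $4.10\times10^{-6}$ |

## Appendix C: The D2 branch of Scheme B

With the third beam on, $m_J$ is a good quantum number in $6P_{3/2}$, and the hyperfine energy is $Am_Jm_I$. The target's $5D_{3/2}$ state decays to $|\frac32;\frac72\rangle$ and $|\frac12;\frac72\rangle$ with relative probabilities $\frac35$ and $\frac25$.

A photon from either state is near resonance only with spectator lines of the same $m_J$. Two Lorentzians separated by $a\gg\Gamma$ give $\bar r=\beta\Gamma^2/2a^2$. There are three such lines:

| $m_J$ | Polarization | $\beta$ | $a$ | $\bar r$ |
|---|---|---|---|---|
| $\frac32$ | $\sigma^+$ | $\frac12$ | $6A$ | $\bar r_1=7.48\times10^{-5}$ |
| $\frac12$ | $\pi$ | $\frac13$ | $2A$ | $\bar r_2=4.49\times10^{-4}$ |
| $\frac12$ | $\sigma^+$ | $\frac16$ | $\frac32A$ | $\bar r_3=3.99\times10^{-4}$ |

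The state $|\frac32;\frac72\rangle$ emits $\sigma^+$ light and ends in $F=4$. The state $|\frac12;\frac72\rangle$ emits $\pi$ light and ends in $F=4$ with probability $\frac23$. It emits $\sigma^+$ light and ends in $F=4$ or $F=3$ with probabilities $\frac1{24}$ and $\frac7{24}$. Hence

$$\rho_3=\tfrac25\cdot\tfrac7{24}\,(0.7\bar r_3+0.1\bar r_2)=3.78\times10^{-5},$$

$$\rho_4=\tfrac35(0.7\bar r_1)+\tfrac25\left[\tfrac23(0.8\bar r_2+0.1\bar r_3)+\tfrac1{24}(0.7\bar r_3+0.1\bar r_2)\right]=1.43\times10^{-4}.$$
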